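# A short proof of the central limit theorem for the diffusion term of a partially observed Hamiltonian system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux, León and Prieur proved a stable central limit theorem for an estimator of the diffusion term of a damping Hamiltonian system observed through its positions. We derive it from the Itô isometry and the central limit theorem for i.i.d. vectors. Up to a negligible bias, the normalized error is a bilinear form in the coefficients of the velocity, and this form is continuous uniformly in the sampling step. It is therefore enough to treat piecewise constant coefficients. The same decomposition also leads to the infinite-horizon theorem. In both statements a numerical constant is corrected.

## 1. Introduction

Let $Z=(X,Y)$ be an $\mathbb R^{2d}$-valued solution of

$$
dX_s=Y_s\,ds,\qquad dY_s=\sigma(Z_s)\,dW_s+b(Z_s)\,ds,\qquad b(x,y)=-c(x,y)y-\nabla V(x). \tag{1.1}
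$$

The position $X$ is recorded on a grid of small step $h$, and the velocity $Y$ is hidden. Cattiaux, León and Prieur [3] estimate $\int_0^t\sigma^2(Z_s)\,ds$ from the squared double increments of $X$. Their main theorem [3, Theorem 3.4] states that the estimator is consistent and that its error, divided by $\sqrt h$, converges stably to a mixed Gaussian matrix. The purpose of this article is to give an elementary proof of that theorem.

The usual tool for such results is Jacod's stable limit theorem for martingale arrays [9]; see the survey [14]. In [3] the drift is removed by Girsanov's theorem and $\sigma$ is frozen on every sampling block. The resulting errors are then estimated, and Jacod's conditions are checked. The general scalar theorem of Duembgen and Podolskij [5] rests on the same freezing. A second route is due to Rootzén [15]; see also [10, 12]. There one writes the error as a stochastic integral, finds the limits of its brackets, and applies a limit theorem for continuous martingales. In [12] that theorem is obtained from tightness, a time change and a change of measure.

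From the second route we keep only Itô's product formula. It shows that the error depends continuously on the drift and the diffusion coefficient, uniformly in $h$ (Lemma 3.5). Both coefficients can then be frozen on a grid that does not depend on $h$, and no rate of approximation is needed. What is left is a sum of i.i.d. matrices. The proof uses no martingale limit theorem, no convergence of conditional variances and no change of measure. It does not require $\sigma$ to be bounded or elliptic.

Freezing on a coarse grid is an old device. Corcuera, Nualart and Podolskij [4] use it for weighted sums whose weights are Hölder continuous of order greater than $1/2$, which excludes $\sigma(Z)$ in general. Mykland and Zhang [13] justify locally constant volatility by contiguity. The simplification here comes from applying the device to the whole error, drift included, through one bilinear estimate.

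Sections 2 and 3 contain the complete proof of the main theorem. The factor $2/3$ printed in its limit in [3] has to be replaced by $\sqrt2/3$ (Remark 3.2). Section 4 is a complement and treats the infinite-horizon result [3, Theorem 4.1]. It needs further tools, among them Föllmer's entropy approach to time reversal [6, 2].

## 2. Tools

Vectors and matrices carry the Euclidean norm $|\cdot|$, and $^*$ denotes transposition.

### 2.1. Stable convergence

Let $\xi_n$ be random vectors on $(\Omega,\mathcal F,\mathbb P)$, and let $\xi$ be defined on an extension. We write $\xi_n\xrightarrow{\mathcal S}\xi$ when $\mathbb E[\eta\, g(\xi_n)]\to\mathbb E[\eta\, g(\xi)]$ for all bounded continuous $g$ and all bounded $\mathcal F$-measurable $\eta$.

Equivalently, $(\eta,\xi_n)\to(\eta,\xi)$ in law for every $\mathcal F$-measurable random vector $\eta$. Hence Slutsky's lemma applies, and $f(\eta,\xi_n)\xrightarrow{\mathcal S}f(\eta,\xi)$ for continuous $f$. The usual approximation lemma [1, Theorem 3.2], applied to these pairs, reads as follows.

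**Lemma 2.1.** *Suppose that $\xi_n^m\xrightarrow{\mathcal S}\xi^m$ for each $m$, that $\xi^m\to\xi$ in probability, and that $\lim_m\limsup_n\mathbb P(|\xi_n-\xi_n^m|>\delta)=0$ for all $\delta>0$. Then $\xi_n\xrightarrow{\mathcal S}\xi$.*

Throughout, $\tilde W$ is a symmetric matrix process independent of $\mathcal F$. Its entries $\tilde W_s(i,j)$, $i\ge j$, are independent Wiener processes of variance $(1+\delta_{ij})s$.

### 2.2. About equation (1.1)

The standing hypotheses of [3] are the following.

- $\mathcal H_0$: $\sigma$ is smooth and symmetric, its derivatives of order $0,1,2$ are bounded, and $\sigma\ge\sigma_0\mathrm{Id}$ with $\sigma_0>0$.
- $\mathcal H_1$: $V$ is $C^1$ and bounded below.
- $\mathcal H_2$: $c$ is $C^1$ and bounded whenever $x$ stays bounded. Its symmetric part is uniformly positive definite for large $|x|$.

They ensure that (1.1) has a nonexplosive solution [16]. Put $b_s=b(Z_s)$, $\sigma_s=\sigma(Z_s)$, $a=\sigma\sigma^*$ and $a_s=a(Z_s)$. Section 3 uses only the following property, whose second half comes from Itô's formula.

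**(C)** *The processes $b_s$ and $\sigma_s$ are continuous and adapted, and $a_s$ is a continuous semimartingale.*

## 3. Finite horizon (infill) estimation

Fix $t>0$ and let $h=h_n\to0$. For $1\le p\le N:=\lfloor t/(2h)\rfloor-1$, set

$$
\Delta_2X(p)=X_{(2p+1)h}-2X_{2ph}+X_{(2p-1)h},\qquad
\mathcal{QV}_h(t)=\frac1{h^2}\sum_{p=1}^N\Delta_2X(p)\,\Delta_2X(p)^* .
$$

The blocks $I_p=((2p-1)h,(2p+1)h]$ cover $(0,t]$, except for two end intervals of total length less than $4h$. Let $k(s)=1-|s-2ph|/h$ on $I_p$, and $k=0$ outside the blocks. Then

$$
\int_{I_p}k\,ds=h,\qquad \int_{I_p}k^2\,ds=\frac{2h}3. \tag{3.1}
$$

Write $D_pU=\int_{I_p}k\,dU$. Since $k$ vanishes at both ends of $I_p$, we have $D_pY=-\int_{I_p}k'Y\,ds=\Delta_2X(p)/h$. Thus, as in [3],

$$
\mathcal{QV}_h(t)=\sum_pD_pY\,(D_pY)^*. \tag{3.2}
$$

### 3.1. The case of a constant diffusion matrix

The vectors $G_p=(2h/3)^{-1/2}D_pW$ are independent and standard Gaussian. For $s\le t$, put

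$$
S^h_s=\sqrt{2h}\sum_{I_p\subset(0,s]}(G_pG_p^*-\mathrm{Id}).
$$

**Lemma 3.1.** *For any $s_1,\dots,s_m\in[0,t]$, we have $(S^h_{s_j})_{j\le m}\xrightarrow{\mathcal S}(\tilde W_{s_j})_{j\le m}$.*

*Proof.* Let $\sqrt{2h}\,G'_p$ be the increment of $W$ over $I_p$. The pairs $(G_pG_p^*-\mathrm{Id},\,G_p')$ are i.i.d. and centered, and by scaling their law does not depend on $h$. The two components have the covariances of $\tilde W_1$ and $W_1$ respectively. They are uncorrelated, because the first is even in $W$ and the second is odd.

The interval $(0,s]$ contains $s/(2h)+O(1)$ blocks, and the increments of $W$ over them add up to $W_s+o_{\mathbb P}(1)$. By the classical central limit theorem, the finite-dimensional laws of $(S^h,W)$ converge to those of $(\tilde W,W)$. So, for bounded continuous $g$,

$$
\mathbb E\big[\eta\,g((S^h_{s_j})_j)\big]\to\mathbb E[\eta]\;\mathbb E\big[g((\tilde W_{s_j})_j)\big]
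$$

whenever $\eta$ is a bounded continuous function of finitely many $W_s$, $s\le t$. By density in $L^1$, this holds for every integrable function $\eta$ of $(W_s)_{s\le t}$. A general $\eta$ may be replaced by its conditional expectation given $(W_s)_{s\le t}$. ∎

**Remark 3.2.** If $b=0$ and $\sigma$ is constant, then

$$
h^{-1/2}\Big(\mathcal{QV}_h(t)-\frac t3\,a\Big)=\frac{\sqrt2}3\,\sigma S^h_t\sigma^*+O(\sqrt h).
$$

For $d=1$ and $\sigma=1$, the limiting variance is therefore $4t/9$, in agreement with [3, Corollary 3.3]. The factor $2/3$ printed in [3, Theorem 3.4] would give $8t/9$. The discrepancy comes from the proof of [3, Proposition 3.12], where a Riemann sum of mesh $2h$ is treated as one of mesh $h$.

### 3.2. The general case

**Theorem 3.3 (Main theorem).** *Assume $\mathcal H_0$, $\mathcal H_1$ and $\mathcal H_2$, or only* (C). *For every initial point, every $t$ and every sequence $h=h_n\to0$,*

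$$
\mathcal{QV}_h(t)\xrightarrow{\ \mathbb P\ }\frac13\int_0^ta_s\,ds
$$

*and*

$$
\frac1{\sqrt h}\Big(\mathcal{QV}_h(t)-\frac13\int_0^ta_s\,ds\Big)\xrightarrow{\ \mathcal S\ }\Lambda:=\frac{\sqrt2}3\int_0^t\sigma_s\,d\tilde W_s\,\sigma_s^* .
$$

Consider $\mathbb R^d$-valued Itô processes $dU=\beta\,ds+\gamma\,dW$, with progressively measurable coefficients, for which the random variable

$$
\nu(U)=\sup_{0<s\le t}\big(|\beta_s|+|\gamma_s|\big)
$$

is almost surely finite. For two such processes $U$ and $U'$, define the bilinear form

$$
B_h(U,U')=\frac1{\sqrt h}\sum_p\Big(D_pU\,(D_pU')^*-\int_{I_p}k^2\gamma\gamma'^*\,ds\Big).
$$

By (3.2),

$$
\mathcal{QV}_h(t)-\frac13\int_0^ta_s\,ds=\sqrt h\,B_h(Y,Y)+R_h,\qquad R_h=\int_0^t\Big(k^2-\frac13\Big)a_s\,ds. \tag{3.3}
$$

We first dispose of $R_h$.

**Lemma 3.4.** *Let $\varphi_n$ be deterministic integrable functions whose primitives $\Phi_n(s)=\int_0^s\varphi_n$ tend to $0$ uniformly on $[0,t]$. Then $\int_0^t\varphi_na_s\,ds\to0$ in probability. In particular, $R_h/\sqrt h\to0$ in probability.*

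*Proof.* The integral equals $\Phi_n(t)a_t-\int_0^t\Phi_n\,da_s$, which tends to $0$ in probability because $a_s$ is a semimartingale. By (3.1), $k^2-1/3$ has integral zero on each block, so its primitive is $O(h)$ uniformly. Take $\varphi_n=h^{-1/2}(k^2-1/3)$. ∎

The next estimate is the central one. Its right-hand side does not involve $h$.

**Lemma 3.5 (Uniform continuity).** *For all $\alpha,\alpha',\delta>0$, with $C_t=4t(1+\sqrt t)^4$,*

$$
\mathbb P\big(|B_h(U,U')|>\delta\big)\le\mathbb P\big(\nu(U)>\alpha\big)+\mathbb P\big(\nu(U')>\alpha'\big)+C_t\,(\alpha\alpha'/\delta)^2 .
$$

*Proof.* Multiply the coefficients of $U$ by the indicator of $\{|\beta_s|+|\gamma_s|\le\alpha\}$, and truncate those of $U'$ at $\alpha'$ in the same way. This does not change $B_h(U,U')$ on the event $\{\nu(U)\le\alpha,\ \nu(U')\le\alpha'\}$. By Chebyshev's inequality, it suffices to show that $\mathbb E|B_h(U,U')|^2\le C_t(\alpha\alpha')^2$ when these two bounds hold everywhere.

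For $s\in I_p$, let $H_s=\int_{(2p-1)h}^sk\,dU$, and let $H=0$ outside the blocks. Define $H'$ from $U'$ in the same way. Itô's product formula on each block gives

$$
\sqrt h\,B_h(U,U')=\int_0^tkH\,dU'^*+\Big(\int_0^tkH'\,dU^*\Big)^*. \tag{3.4}
$$

For a scalar or vector integrand $\Theta$, the Itô isometry and the Cauchy–Schwarz inequality give

$$
\Big\|\int_0^t\Theta\,dU^*\Big\|_{L^2}\le(1+\sqrt t)\,\alpha\,\Big(\mathbb E\int_0^t|\Theta_s|^2ds\Big)^{1/2},
$$

and likewise for $U'$. We use this twice. With $\Theta=k\mathbf 1_{((2p-1)h,s]}$, it yields $\|H_s\|_{L^2}\le(1+\sqrt t)\alpha\sqrt h$, and the corresponding bound for $H'_s$. With $\Theta=kH$ or $kH'$, it then bounds each term on the right of (3.4) in $L^2$ by $(1+\sqrt t)^2\alpha\alpha'\sqrt{ht}$. ∎

Now fix $m$, and let $t_j=jt/m$ and $J_j=(t_j,t_{j+1}]$ for $0\le j<m$. Let $Y^m$ be the Itô process, started at $Y_0$, whose coefficients on $J_j$ are $b_{t_j}$ and $\sigma_{t_j}$.

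**Lemma 3.6 (Step coefficients).** *For fixed $m$, as $h\to0$,*

$$
B_h(Y^m,Y^m)\xrightarrow{\ \mathcal S\ }\Lambda_m:=\frac{\sqrt2}3\sum_j\sigma_{t_j}\big(\tilde W_{t_{j+1}}-\tilde W_{t_j}\big)\sigma_{t_j}^* .
$$

*Proof.* At most $m$ blocks are not contained in a single $J_j$. On such a block $D_pY^m=O_{\mathbb P}(\sqrt h)$, so it contributes $O_{\mathbb P}(\sqrt h)$ to $B_h(Y^m,Y^m)$. Its contribution to $S^h$ is also $O_{\mathbb P}(\sqrt h)$.

If $I_p\subset J_j$, then $D_pY^m=\sqrt{2h/3}\,\sigma_{t_j}G_p+h\,b_{t_j}$. Expand the product and sum over the $O(1/h)$ blocks in $J_j$. The terms of $B_h$ that are quadratic in $b_{t_j}$ add up to $O_{\mathbb P}(\sqrt h)$. So do the cross terms, since $h\sum_{I_p\subset J_j}G_p$ is centered with variance $O(h)$. By (3.1), what remains is

$$
B_h(Y^m,Y^m)=\frac{\sqrt2}3\sum_j\sigma_{t_j}\big(S^h_{t_{j+1}}-S^h_{t_j}\big)\sigma_{t_j}^*+O_{\mathbb P}(\sqrt h),
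$$

and Lemma 3.1 applies. ∎

*Proof of Theorem 3.3.* The coefficients of $Y$ have continuous paths. Hence $\nu(Y^m)\le\nu(Y)<\infty$ and $\nu(Y-Y^m)\to0$ almost surely. By bilinearity,

$$
B_h(Y,Y)-B_h(Y^m,Y^m)=B_h(Y-Y^m,Y)+B_h(Y^m,Y-Y^m).
$$

For all $\varepsilon,M,\delta>0$, Lemma 3.5 therefore gives

$$
\limsup_{m}\,\sup_h\,\mathbb P\big(|B_h(Y,Y)-B_h(Y^m,Y^m)|>2\delta\big)\le2\,\mathbb P(\nu(Y)>M)+2C_t(\varepsilon M/\delta)^2 .
$$

Letting $\varepsilon\to0$ and then $M\to\infty$ shows that the left-hand side is zero.

The $\Lambda_m$ are Riemann sums of the Itô integral $\Lambda$, so they converge to it in probability. Lemmas 3.6 and 2.1 now give $B_h(Y,Y)\xrightarrow{\mathcal S}\Lambda$. With (3.3) and Lemma 3.4 this proves the stable convergence, and consistency follows from it. ∎

## 4. Infinite-horizon estimation

In this section $Z$ is stationary with marginal law $\mu$. Let $\tau$ be its nonincreasing mixing rate. Thus $|\mathrm{Cov}(F,G)|\le\tau(s)$ whenever $|F|,|G|\le1$, $F$ depends on $Z$ before some time $u$, and $G$ depends on $Z$ after $u+s$. We assume:

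**(M)** $b\in L^2(\mu)$ and $\int_0^\infty\tau(s)\,ds<\infty$.

This is implied by $\mathcal H_3$ and $\mathcal H_4$ of [3], which require $b\in L^r(\mu)$ and $\int_0^\infty\tau^{1-4/r}<\infty$ for some $r\ge4$. Put $\bar a_s=a_s-\mu(a)$ and

$$
\mathcal K_n=\frac3{2(n-1)h^3}\sum_{p=1}^{n-1}\Delta_2X(p)\,\Delta_2X(p)^* .
$$

**Theorem 4.1.** *Assume $\mathcal H_0$–$\mathcal H_2$ and* (M). *If $nh\to\infty$ and $nh^3\to0$, then $\sqrt{2nh}\,(\mathcal K_n-\mu(a))$ converges in law to a centered Gaussian symmetric matrix $\mathcal N$ with*

$$
\mathrm{Cov}(\mathcal N_{ij},\mathcal N_{i'j'})=\int_0^\infty\mathbb E\big[\bar a_0^{ij}\bar a_s^{i'j'}+\bar a_0^{i'j'}\bar a_s^{ij}\big]\,ds. \tag{4.1}
$$

The right-hand side is the limiting covariance of $t^{-1/2}\int_0^t\bar a_s\,ds$. The additional factor $1/2$ in [3, Theorem 4.1] should be deleted.

We use (3.3) with $t=2nh\to\infty$, so that $N=n-1$, and show that both terms on its right are $o_{\mathbb P}(\sqrt t)$. Constants $C$ do not depend on $t$ or $h$.

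### 4.1. Study of $R_h$

**Lemma 4.2.** *$R_h/\sqrt t\to0$ in $L^2$.*

*Proof.* Up to $O(h)$, $R_h$ is the sum of the bounded centered matrices

$$
\zeta_j=\int_j^{(j+1)\wedge t}\Big(k^2-\frac13\Big)\bar a_s\,ds,\qquad 0\le j<t .
$$

By stationarity and Lemma 3.4 on $[0,1]$, we have $\zeta_{j_n}\to0$ in probability for any choice of indices $j_n$. Hence $\varepsilon_n=\max_j\mathbb E|\zeta_j|^2\to0$. By mixing and dominated convergence,

$$
\frac1t\,\mathbb E\Big|\sum_j\zeta_j\Big|^2\le C\varepsilon_n+C\sum_{l\ge0}\min\big(\varepsilon_n,\tau(l)\big)\to0 .\qquad∎
$$

### 4.2. Study of $B_h(Y,Y)$

The drift part of (3.4) needs care. The products $H_s(b_s-b_{(2p-1)h})^*$ are not centered in general, so the covariance bounds invoked in [3, Section 4.2] do not by themselves control their sum. We reverse time instead, following the idea of [6, 2].

**Lemma 4.3.** *In the filtration of $(Z_{t-s})_{s\le t}$, the process $\hat Y_s=Y_{t-s}$ is a semimartingale with bracket $\int a_{t-s}\,ds$ and drift $\int\hat b_s\,ds$, where $\mathbb E\int_0^t|\hat b_s|^2ds\le Ct$.*

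*Proof.* Consider the reference diffusions with generators

$$
L^\pm=\pm\, y\cdot\nabla_x+\tfrac12\,\mathrm{div}_y(a\nabla_y).
$$

Their coefficients are smooth and globally Lipschitz, and their velocity drift $b^0=\frac12\mathrm{div}_ya$ is bounded. The noise fields and their brackets with the drift span $\mathbb R^{2d}$. By Hörmander's theorem [7], these diffusions have transition densities, and the resolvents $u^\pm=(\lambda-L^\pm)^{-1}f^\pm$ are smooth for $f^\pm\in C_c^\infty$.

For large $\lambda$, the functions $u^\pm$ are Lipschitz. They are also $O(w)$ for $w=(1+|z|^2)^{-2d}$, because $L^\pm w\le Cw$. We may thus integrate by parts, which gives $\int f^-u^+dz=\int f^+u^-dz$. By uniqueness of Laplace transforms, the two semigroups are dual for Lebesgue measure. Write $\mathbb Q^\pm_\kappa$ for their path measures on $[0,t]$ with initial measure $\kappa$. Duality means that time reversal maps $\mathbb Q^+_{dz}$ to $\mathbb Q^-_{dz}$.

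By Girsanov's theorem, the law of $Z$ has a density with respect to $\mathbb Q^+_\mu$. Its value $F$ along $Z$ satisfies

$$
\mathbb E\log F=\frac t2\int|\sigma^{-1}(b-b^0)|^2d\mu\le Ct .
$$

In particular $\mu$, being the law of $Z_t$, has a Lebesgue density $\rho$. The reversed path then has density $\hat F=F\rho(Z_0)/\rho(Z_t)$ with respect to $\mathbb Q^-_\mu$.

The variables $\log F$ and $(\log\hat F)^-$ are integrable, so $\xi=\log\rho(Z_0)-\log\rho(Z_t)$ has an integrable negative part. Truncating $\log\rho$ at $\pm M$ turns $\xi$ into a variable that is bounded below by $-\xi^-$ and, by stationarity, centered. Fatou's lemma gives $\mathbb E\xi\le0$. The relative entropy $\mathbb E\log\hat F$ of the reversed law is thus at most $Ct$.

We conclude with Girsanov's theorem under finite entropy [11, Theorems 2.1 and 2.3]. It states the following. If a law has entropy $e<\infty$ relative to that of a continuous semimartingale with bracket $A$, then it is a semimartingale law with the same bracket and an additional drift $\int dA\,\theta$, where $\mathbb E\int\theta^*dA\,\theta\le2e$. Here $\hat b=b^0+a\theta$, and both $a$ and $b^0$ are bounded. ∎

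**Lemma 4.4.** *$\mathbb E|\sqrt h\,B_h(Y,Y)|\le C(\sqrt{ht}+ht)$.*

*Proof.* Use (3.4) with $U=U'=Y$. Since $\sigma$ is bounded and $b\in L^2(\mu)$, we have $\mathbb E|H_s|^2\le Ch$. So $\int_0^tkH(\sigma_s\,dW_s)^*$ has $L^2$ norm at most $C\sqrt{ht}$.

For the drift part, put $g_s=k(s)\int_s^{(2p+1)h}k(r)b_r\,dr$ on $I_p$, and $g=0$ elsewhere. This process is absolutely continuous and vanishes at the ends of the blocks. Moreover $\|g_s\|_{L^2}\le Ch$, and $g_s$ depends only on $(Z_r)_{s\le r\le t}$. Pathwise integration by parts on each block, followed by time reversal, gives

$$
\int_0^tkH_s\,b_s^*\,ds=-\int_0^tY_s\,dg_s^*=-\int_0^td\hat Y_s\;g_{t-s}^* .
$$

The last expression is an Itô integral in the reversed filtration. By Lemma 4.3, its $L^1$ norm is at most $Ch(\sqrt t+t)$. ∎

*Proof of Theorem 4.1.* We have $\frac{n-1}n\mathcal K_n=3\,\mathcal{QV}_h(t)/t$, while $h\sqrt t=\sqrt{2nh^3}\to0$ and $\sqrt t/n\to0$. So (3.3) and Lemmas 4.2 and 4.4 yield

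$$
\sqrt t\,\big(\mathcal K_n-\mu(a)\big)=\frac1{\sqrt t}\int_0^t\bar a_s\,ds+o_{\mathbb P}(1).
$$

A bounded, centered, stationary sequence with summable strong mixing coefficients satisfies the central limit theorem, with variance equal to the limit of the normalized variances [8, Theorem 18.5.4]. Apply this to linear combinations of the entries of $\int_j^{j+1}\bar a_s\,ds$. The limiting covariance is (4.1). ∎
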